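\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak{A}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\oi}{o^i}
\newcommand{\kexpp}{\mathcal{K}_{\exp+}}

\begin{document}

\title{Small Orbit Growth at a Single Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bodirsky and Bodor classified the countable structures that have at most $cn^{dn}$ orbits of injective $n$-tuples for all $n$, where $d<1$. We show that one value of $n$ suffices, as soon as it exceeds a constant multiple of the maximal arity of the relations. If there are fewer than $B_n$ orbits for one such $n$, where $B_n$ is the Bell number, then the structure is a finite cover of a first-order reduct of a unary structure. If there are fewer than $(n-1)!/2$ orbits, then it is hereditarily cellular. Both thresholds are exact. More generally, for every $d<2$ a bound of $n^{dn}$ at a single scale forces $\omega$-categoricity and a bound of $\lambda^m m!$ at all scales $m$.
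\end{abstract}

\maketitle

\section{Introduction}

The \emph{labelled growth} of a countable structure $\fa$ is the sequence $\oi_n(\fa)$ that counts the orbits of $\aut(\fa)$ on injective $n$-tuples. Bodirsky and Bodor~\cite{BB} studied the class $\kexpp$ of structures for which there are $c$ and $d<1$ with $\oi_n(\fa)\le cn^{dn}$ for all $n$. They proved that $\kexpp$ consists of the finite covers of first-order reducts of unary structures, and that each of its members has finitely many first-order reducts.

Bodor, Braunfeld, and Hanson~\cite{BBH} sharpened this result. An $\omega$-categorical structure outside $\kexpp$ has labelled growth at least that of the Bell numbers $B_n$. Moreover, it is either \emph{hereditarily cellular}, and hence described by the classifications in~\cite{Lachlan,Bodor}, or it satisfies $\oi_n(\fa)\ge n!/f(n)$ for a polynomial $f$ that depends on $\fa$. For the corresponding results about orbits of subsets, see~\cite{Braunfeld,Bodor2}.

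In all these theorems the number of orbits is assumed to be finite for every $n$, and the growth hypothesis is asymptotic. We replace both assumptions by a single inequality. Throughout, signatures are countable and relational, and a structure or theory is \emph{$k$-ary}, where $k\geq 2$, if all its relation symbols have arity at most $k$. We assume neither homogeneity nor $\omega$-categoricity.

\begin{theorem}\label{thm:growth}
For every real $d<2$ there is a constant $C_d$ with the following property. Let $\fa$ be a countably infinite $k$-ary structure, and suppose that
\[\oi_n(\fa)\le n^{dn}\quad\text{for one }n\ge C_dk.\]
Then $\fa$ is $\omega$-categorical and monadically NIP, and there is a $\lambda$ such that $\oi_m(\fa)\le\lambda^m m!$ for all $m$.
\end{theorem}

\begin{theorem}\label{thm:class}
There is an absolute constant $C$ such that the following hold for every countably infinite $k$-ary structure $\fa$.
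\begin{enumerate}
\item $\fa$ is a finite cover of a first-order reduct of a unary structure if and only if $\oi_n(\fa)<B_n$ for some $n\ge Ck$.
\item $\fa$ is hereditarily cellular if and only if $\oi_n(\fa)<(n-1)!/2$ for some $n\ge Ck$.
\end{enumerate}
In both cases $\fa$ has finitely many first-order reducts up to interdefinability.
\end{theorem}

Neither threshold can be raised. An equivalence relation with infinitely many classes, all infinite, has $\oi_n=B_n$. The separation relation on $\QQ$ has $\oi_n=(n-1)!/2$ for $n\ge3$. The linear dependence on $k$ is also optimal up to the constant: the random $k$-uniform hypergraph has $\oi_n\le2$ for all $n\le k$.

For arbitrary permutation groups the results take the following form. Recall that the \emph{$k$-closure} of a permutation group $G$ is the largest group with the same orbits on $k$-tuples as $G$.

\begin{corollary}\label{cor:groups}
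Let $G$ be any permutation group on a countably infinite set. If $\oi_n(G)<B_n$ for one $n\ge2C$, then the $\lfloor n/C\rfloor$-closure of $G$ is the automorphism group of a structure in $\kexpp$. If $d<2$ and $\oi_n(G)\le n^{dn}$ for one $n\ge 2C_d$, then the $\lfloor n/C_d\rfloor$-closure of $G$ is oligomorphic.
\end{corollary}

\subsection{Hypotheses at one scale}
For finitely generated groups, the passage from one scale to all scales is known from the effective versions of Gromov's theorem~\cite{WD,ST}. For finite structures, a bound on the number of orbits of $4$-tuples already has strong consequences, which rest on the classification of finite simple groups~\cite{CH}. Infinite structures behave differently. For example, a graph can be homogeneous for sets of size at most $n$ without being so for sets of size $n+1$~\cite{DM}.

The Bell numbers are also a threshold for hereditary classes of finite structures~\cite{BBW,LT}. Those results count quantifier-free types. Here we have to control formulas with any number of quantifiers and with more than $n$ free variables, which the hypothesis does not mention.

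\subsection{The method}
The plan of the proof comes from the theory of monadically NIP structures, developed by Baldwin and Shelah~\cite{BS}, Shelah~\cite{Shelah}, and Braunfeld and Laskowski~\cite{BL}. If no formula codes an infinite grid, then indiscernibility over a set can be tested one element at a time, and models decompose into parts that interact very little. Proposition~\ref{prop:triv} is a finite version of the endless indiscernible triviality of~\cite{BL}, and Section~\ref{sect:rank} is modelled on those decompositions.

Our hypothesis only excludes grids that are coded with boundedly many parameters (Section~\ref{sect:narrow}), so every step has to stay within this bound. The main new tool for this is Lemma~\ref{lem:slide}: the type of $24$ terms of an indiscernible sequence is determined by the type of $23$ terms. In Section~\ref{sect:types} we deduce a linear bound on the number of types over finite sets. The known classifications are used, and not reproved, in Section~\ref{sect:final}.

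\section{Preliminaries}

\subsection{Classes of structures}
We use the terminology of~\cite{BB} for reducts and finite covers. A structure is \emph{hereditarily cellular} if its automorphism group can be built from finite permutation groups by finite direct products, wreath products with $\sym(\NN)$, and passing to closed supergroups. A structure is \emph{monadically NIP} (\emph{monadically stable}) if all expansions of models of its theory by unary predicates are NIP (stable).

A theory \emph{codes a grid} if in some model there are a formula $\phi$ with parameters, tuples $\bar a_i,\bar c_j$, and elements $b_{ij}$, for $i,j\in\NN$, such that $\phi(b_{ij};\bar a_{i'};\bar c_{j'})$ holds exactly when $(i,j)=(i',j')$.

\begin{fact}\label{fact:known}
Let $\fa$ be a countably infinite $\omega$-categorical structure.
\begin{enumerate}
\item $\fa\in\kexpp$ if and only if $\fa$ is a finite cover of a first-order reduct of a unary structure. In this case $\oi_n(\fa)<B_n$ for all large $n$~\cite{BB}.
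\item If the theory of $\fa$ does not code a grid, then $\fa$ is monadically NIP~\cite{BL}. If it is also stable, then $\fa$ is monadically stable~\cite{BS}.
\item $\fa$ is monadically stable if and only if it is hereditarily cellular~\cite{Lachlan,Bodor}. In this case it has finitely many first-order reducts up to interdefinability~\cite{Bodor}, and $\oi_n(\fa)<n!/2^n$ for all large $n$~\cite{BBH}.
\item If $\fa$ is monadically stable and not in $\kexpp$, then it has a $\emptyset$-definable equivalence relation with infinitely many infinite classes. Hence $\oi_n(\fa)\ge B_n$ for every $n$~\cite{BBH}.
\item If $\fa$ is NIP and unstable, then there are a formula $\phi(x,y)$ with parameters and elements $a_0,a_1,\dots$ such that $\phi(a_i,a_j)$ holds exactly when $i\le j$ (\cite{Simon}; see~\cite[Section 3]{BBH}).
\end{enumerate}
\end{fact}

A \emph{pattern} of length $j$ of a permutation $\sigma\in\sym(n)$ is the element of $\sym(j)$ that describes the relative order of $\sigma(i_1),\dots,\sigma(i_j)$, for some $i_1<\dots<i_j$.

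\begin{fact}[\cite{Frasnay,AB}]\label{fact:patterns}
Let $H$ be a proper subgroup of $\sym(j)$, and let $H_n$ be the group of those $\sigma\in\sym(n)$ all of whose patterns of length $j$ lie in $H$. Then either the orders $|H_n|$ are bounded, or $H_n$ is the natural cyclic or dihedral group for all large $n$. In particular, $|H_n|\le2n$ for all large $n$.
\end{fact}

\subsection{Types and definable sets}\label{sect:defsets}
Let $T$ be a complete theory with infinite models. We work in a sufficiently saturated and homogeneous model $\MM$ of $T$. All parameter sets are countable, and juxtaposition denotes unions of parameter sets as well as concatenation of tuples. We write $\Gamma_P$ for the pointwise stabiliser of $P$ in $\aut(\MM)$, and $Y\equiv_PZ$ if $Y$ and $Z$ have the same type over $P$.

Let $t(m)$ be the supremum of the number of complete $1$-types over a set of at most $m$ elements. If $t(m)$ is finite, then there are finitely many types in $m+1$ variables, and each of them is defined by a formula.

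Suppose that $X$ is a definable set with a finite orbit under $\Gamma_P$. We write $E(X/P)$ for the equivalence relation of lying in the same members of this orbit. It has finitely many classes, and $X$ is a union of classes. It is definable and $\Gamma_P$-invariant, and hence definable over $P$.

\subsection{Indiscernible sequences}
A \emph{row} is a family $(a_s)_{s\in\QQ}$ of elements of $\MM$. Subtuples of a row or of a tuple are always listed in the induced order, and a \emph{block} of a tuple is a subtuple of consecutive entries. Rows are \emph{mutually indiscernible over $P$} if each of them is indiscernible over $P$ and the other rows.

We use Ramsey's theorem and compactness in the following standard form. Consider variables that are indexed by finite, possibly empty, tuples from finitely many copies of $\QQ$. A \emph{shift} consists of an order automorphism of each copy, and acts on the variables through their indices.

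\begin{fact}\label{fact:ramsey}
If a consistent set of formulas over $P$ is invariant under all shifts that fix a given finite set of indices, then it extends to a complete type over $P$ that is invariant under these shifts. On a realisation of this type, these shifts are induced by elements of $\Gamma_P$.
\end{fact}

\begin{definition}
A finite tuple $Y$ is \emph{regular over $P$} if it is a subtuple of a row that is indiscernible over $P$. A pair $(Y,Z)$ is \emph{regular over $P$} if $Y$ and $Z$ are subtuples of two rows that are mutually indiscernible over $P$. A tuple or row is \emph{$j$-uniform over $P$} if all its subtuples of length $j$ have the same type over $P$, and \emph{uniform over $P$} if this holds for every $j$.
\end{definition}

Regular tuples are uniform. We often use the following observations.
\begin{itemize}
\item[(R1)] If an infinite sequence is $j$-uniform over $P$, then its subtuples of length $j$ are regular over $P$. Similarly, let $Y$ and $Z$ range over the subtuples of two given lengths of two infinite sequences. If the type of $YZ$ over $P$ is constant, then the pairs $(Y,Z)$ are regular over $P$.
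\item[(R2)] If $Y$ is regular over $P$, then any block of $Y$, and any pair of disjoint blocks of $Y$, is regular over $P$ and the remaining entries of $Y$.
\item[(R3)] If $Y$ is not uniform over $P$, then two adjacent entries of $Y$ have different types over $P$ and the remaining entries of $Y$.
\end{itemize}
Here (R1) follows from Fact~\ref{fact:ramsey}, and (R2) follows by restricting a row to open intervals. For (R3), note that any two subtuples of the same length are connected by steps that move one entry to an adjacent unused position.

\section{Narrow Theories}\label{sect:narrow}

In this section we turn a bound on one value of $t$ into a statement about regular pairs.

\begin{definition}
The theory $T$ is \emph{$p$-narrow} if the following holds whenever $(Y,Z)$ is regular over $P$ and $|P|+|Y|+|Z|\le p$: for every element $b$, the tuple $Y$ is uniform over $PZb$ or the tuple $Z$ is uniform over $PYb$.
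\end{definition}

\begin{lemma}\label{lem:grid}
Suppose that $T$ is not $p$-narrow. Then there are a set $P$ with $|P|\le p$, nonconstant rows $(a_s)$ and $(c_s)$ that are mutually indiscernible over $P$, a formula $\phi$ over $P$, and elements $b_{ij}$ for $i,j\in\NN$ such that
\[\phi(b_{ij};a_{2i'},a_{2i'+1};c_{2j'},c_{2j'+1})\iff(i,j)=(i',j').\]
\end{lemma}

\begin{proof}
Take a counterexample to $p$-narrowness. Apply (R3) to both tuples, move the remaining entries into $P$, and restrict the rows to open intervals. After reindexing we have mutually indiscernible rows $(a_s)$ and $(c_s)$ over $P$, and formulas $\psi,\chi$ over $P$, such that $(b;a_0,a_1;c_0,c_1)$ satisfies
\begin{align*}
\phi(x;y,y';z,z'):={}&\psi(x,y,z,z')\wedge\neg\psi(x,y',z,z')\\
&\wedge\chi(x,z,y,y')\wedge\neg\chi(x,z',y,y').
\end{align*}
By Fact~\ref{fact:ramsey} we may assume that the type of $b$ over $P$ and the rows is invariant under the shifts that fix the indices $0$ and $1$ in both rows.

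Let $b_{ij}$ be the image of $b$ under an element of $\Gamma_P$ that translates the first row by $2i$ and the second by $2j$. Then $\phi$ holds when $(i',j')=(i,j)$. If $i'\ne i$, then $2i'$ and $2i'+1$ lie in the same interval of $\QQ\setminus\{2i,2i+1\}$. Hence $a_{2i'}$ and $a_{2i'+1}$ have the same type over $Pb_{ij}$ and the second row, and $\phi$ fails. The case $j'\ne j$ is symmetric.
\end{proof}

\begin{corollary}\label{cor:narrow}
If $t(5p)<p^2$, then $T$ is $p$-narrow.
\end{corollary}

\begin{proof}
Otherwise the elements $b_{ij}$ with $0\le i,j<p$ have pairwise distinct types over a set of size at most $5p$.
\end{proof}

\section{Regular Tuples in Narrow Theories}\label{sect:regular}

In this section $T$ is $p$-narrow. We show that regularity over several elements can be tested one element at a time, apart from some entries at the two ends of the tuple. For the rest of the article we put $q:=48$.

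\subsection{Recognising regular tuples}

\begin{lemma}\label{lem:slide}
Let $|P|+46\le p$. If two tuples of length $24$ are regular over $P$ and have the same first $23$ entries, then they have the same type over $P$.
\end{lemma}

\begin{proof}
Choose rows $(a_s)$ and $(a^*_s)$ that are indiscernible over $P$ and contain the two tuples, indexed so that $a_i=a_i^*$ for $i=1,\dots,23$. Put $w_i:=a_{i+1/2}$ and $z_i:=a^*_{i+1/2}$, and let
\[D:=(a_1,w_1,\dots,a_{23},w_{23}),\qquad D^*:=(a_1,z_1,\dots,a_{23},z_{23}).\]
Say that an element $x$ \emph{breaks} a block of $D$ if the block is not uniform over $Px$ and the remaining entries of $D$, and similarly for $D^*$. By (R2) and narrowness, no element breaks two disjoint blocks.

Consider the triples $(i,h,j)=(i,i+e,i+2e)$ with $e\in\{1,3,7\}$ and $1\le i<j\le23$. There are $21+17+9=47$ of them. To each we attach the blocks
\[K:=(a_h,w_h,\dots,a_j,w_j)\text{ of }D,\qquad K^*:=(z_i,a_{i+1},\dots,z_{h-1},a_h)\text{ of }D^*.\]
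For fixed $i$ the blocks $K$ are pairwise disjoint, so $z_i$ breaks at most one of them. For fixed $j$ the blocks $K^*$ are pairwise disjoint, so $w_j$ breaks at most one of them. Since $47>2\cdot23$, there is a triple for which $z_i$ does not break $K$ and $w_j$ does not break $K^*$.

Let $Y$ be obtained from $(a_1,\dots,a_{23})$ by inserting $z_i$ after $a_i$, inserting $w_j$ after $a_j$, and deleting $a_h$. Since $z_i$ does not break $K$, we can replace the block $(a_{h+1},\dots,a_j,w_j)$ of $Y$ by $(a_h,\dots,a_j)$ without changing the type over $P$. The result is a subtuple of $D^*$. Since $w_j$ does not break $K^*$, we can instead replace the block $(z_i,a_{i+1},\dots,a_{h-1})$ of $Y$ by $(a_{i+1},\dots,a_h)$. The result is a subtuple of $D$. So the subtuples of length $24$ of both rows have the type of $Y$.
\end{proof}

\begin{lemma}\label{lem:recognise}
Let $Y$ be regular over $P$ and $q$-uniform over $Pb$, where $|Y|\ge2q$ and $|P|+|Y|+2q\le p$. Then $Y$ is regular over $Pb$.
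\end{lemma}

\begin{proof}
Let $I$ be a row that contains $Y$ and is indiscernible over $P$.

\medskip
{\bf Claim.} Let $Z$ be a subtuple of $Y$, and let $Z_1,Z_2$ be disjoint blocks of $Z$ of length $j$, where $2\le j\le q$. Then one of them is regular over $Pb$ and the entries of $Z$ outside it.

\medskip
Suppose not. By (R1), the segment of $I$ spanned by $Z_i$ has a subtuple of length $j$ whose type over $Pb$ and $Z\setminus Z_i$ differs from that of $Z_i$. Merge this subtuple with $Z_i$ to obtain a subtuple $Z_i'$ of $I$. The pair $(Z_1',Z_2')$ is regular over $P$ and $Z\setminus Z_1Z_2$, and together with $b$ it contradicts narrowness. This proves the claim.

By the claim for $j=q$, some subtuple of $Y$ of length $q$ lies in a row $I^*$ that is indiscernible over $Pb$. Let $\tau_m$ be the type over $Pb$ of the subtuples of $I^*$ of length $m$. We show by induction on $m\ge q$ that every subtuple of $Y$ of length $m$ realises $\tau_m$. For $m=q$ this holds by $q$-uniformity.

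Let $Z$ be a subtuple of length $m+1$. By the claim for $j=24$ we can write $Z=UXV$, where $|X|=24$ and $X$ is regular over $PbUV$. Deleting the last entry of $X$ from $Z$ leaves a realisation of $\tau_m$. So we can replace this entry by another one and obtain a realisation $UX'V$ of $\tau_{m+1}$. By (R2), $X'$ is regular over $PbUV$. Lemma~\ref{lem:slide} gives $X\equiv_{PbUV}X'$, so $Z$ realises $\tau_{m+1}$.
\end{proof}

\begin{lemma}\label{lem:insert}
Let $UV$ be regular over $Pb$, where $|U|,|V|\ge q$. Suppose that $UXX'V$ is regular over $P$, that $X\equiv_{PbUV}X'$, and that $|P|+|UXX'V|+2q\le p$. Then $UXV$ is regular over $Pb$.
\end{lemma}

\begin{proof}
By narrowness, $UX$ is uniform over $PbX'V$ or $X'V$ is uniform over $PbUX$. In the first case, every subtuple of $UXV$ of length $q$ has the same type over $Pb$ as a subtuple of $UV$, because its part in $UX$ can be moved into $U$. Hence $UXV$ is $q$-uniform over $Pb$. In the second case the same holds for $UX'V$, and therefore for $UXV$. Now apply Lemma~\ref{lem:recognise}.
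\end{proof}

\subsection{Regularity over several elements}

\begin{lemma}\label{lem:two}
Let $Y=UQV$ be regular over $Pa$ and over $Pb$, where $|U|,|V|\ge q$, $|Q|=2$, and $|P|+|Y|+3q\le p$. Then the two entries of $Q$ have the same type over $PUVab$.
\end{lemma}

\begin{proof}
Put $P':=PUV$ and suppose that the conclusion fails. Then there is a formula $\psi$ over $P'$ such that $(a,b,Q)$ satisfies
\[\theta(x,z,y,y'):=\neg\big(\psi(x,z,y)\leftrightarrow\psi(x,z,y')\big).\]
Choose a row $I=(y_s)$ containing $Q$ such that the sequence $UIV$ is indiscernible over $Pb$. For $s<s'$ choose $a_{s,s'}$ with $a_{s,s'}y_sy_{s'}\equiv_{P'b}aQ$. By Fact~\ref{fact:ramsey} we may assume that the type over $P'b$ of the family of all $y_s$ and $a_{s,s'}$ is invariant under all shifts.

For $i\in\mathbb Z$ put $Q_i:=(y_{2i},y_{2i+1})$ and $a_i:=a_{2i,2i+1}$. Let
\[\eta(y,y'):=\forall z\,\big(\theta(a_1,z,y,y')\leftrightarrow\theta(a_2,z,y,y')\big).\]

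\medskip
{\bf Claim 1.} The formula $\eta$ fails for $Q_1$ and for $Q_2$.

\medskip
The pair $(Q_1,Q_2)$ is regular over $P'b$, and $\theta(a_i,b,Q_i)$ holds for all $i$. Narrowness, applied to the elements $a_1$ and $a_2$, shows that $\theta(a_1,b,Q_2)$ and $\theta(a_2,b,Q_1)$ fail. So $z=b$ witnesses the claim.

\medskip
{\bf Claim 2.} The formula $\eta$ holds for $Q_0$ and for $Q_3$.

\medskip
By (R1) for the sequences $(y_s)_{s<2}$ and $(a_i)_{i\ge1}$, the pair $(Q_0,(a_1,a_2))$ is regular over $P'$. Suppose that exactly one of $\theta(a_1,z,Q_0)$ and $\theta(a_2,z,Q_0)$ holds. Then $Q_0$ is not uniform over $P'a_1a_2z$, and $(a_1,a_2)$ is not uniform over $P'Q_0z$. This contradicts narrowness. For $Q_3$ use the sequences $(y_s)_{s>5}$ and $(a_i)_{i\le2}$.

\medskip
{\bf Claim 3.} The tuple $UQ_0Q_1Q_2Q_3V$ is regular over $Pa_1$.

\medskip
The tuple $UQ_1V$ is regular over $Pa_1$, since $a_1Q_1\equiv_{P'}aQ$. By shift invariance, $Q_{-1}$ and $Q_0$ have the same type over $P'Q_1a_1$. So $UQ_0Q_1V$ is regular over $Pa_1$ by Lemma~\ref{lem:insert}. Next, $Q_2Q_3$ and $Q_4Q_5$ have the same type over $P'Q_0Q_1a_1$. A second application of Lemma~\ref{lem:insert} proves the claim.

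\medskip
By Claim 3, the pair $(Q_0Q_1,Q_2Q_3)$ is regular over $P'a_1$. By Claims 1 and 2, neither of its members is uniform over $P'a_1a_2$. This contradicts narrowness.
\end{proof}

\begin{proposition}\label{prop:triv}
Let $j\geq 1$ and let $Y=UXV$ be regular over $Pb_i$ for each $i=1,\dots,j$. Suppose that $|U|,|V|\ge q(j+1)$ and $|P|+|Y|+j+3q\le p$. Then $X$ is regular over $PUVb_1\dots b_j$.
\end{proposition}

\begin{proof}
For $1\le h\le j$ write $Y=U_hX_hV_h$ with $|U_h|=|V_h|=qh$, and note that $|X_h|\ge2q$. We show by induction that $X_h$ is regular over $PU_hV_h$ together with any $h$ of the elements $b_i$. The statement then follows from (R2), and so does the case $h=1$.

Let $h\ge2$, and say that the elements are $b_1,\dots,b_h$. Put $P':=PU_{h-1}V_{h-1}b_1\dots b_{h-2}$. By induction, $X_{h-1}$ is regular over $P'b_{h-1}$ and over $P'b_h$. By Lemma~\ref{lem:two} and (R3), $X_h$ is uniform over $PU_hV_hb_1\dots b_h$. By (R2), it is regular over $PU_hV_hb_1\dots b_{h-1}$. Now Lemma~\ref{lem:recognise} applies.
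\end{proof}

\begin{corollary}\label{cor:triv}
Let $I$ be a row that is indiscernible over $P$ and $q$-uniform over $Pb_i$ for each $i=1,\dots,j$. If $|P|+m+100j+250\le p$, then every subtuple of $I$ of length at most $m$ is regular over $Pb_1\dots b_j$.
\end{corollary}

\begin{proof}
Extend the subtuple by $q(j+1)$ terms of $I$ on each side. Then apply Lemma~\ref{lem:recognise} and Proposition~\ref{prop:triv}.
\end{proof}

\section{Partitions of Finite Rank}\label{sect:rank}

In this section and the next we assume that
\begin{equation}\label{eq:hyp}
T\text{ is $k$-ary, and }\ t(5p)<p^2\ \text{ for some }p\ge10^4k.
\end{equation}
So $T$ is $p$-narrow by Corollary~\ref{cor:narrow}, and there are finitely many types in $5p$ variables. Our goal is to pass from formulas with few variables to all formulas.

For an indiscernible row $I$ we define
\[L_I:=\{x\in\MM\mid I\text{ is $q$-uniform over }x\},\qquad R_I:=\MM\setminus L_I.\]
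If $I$ is indiscernible over $P$, then $P\subseteq L_I$. If $I$ is nonconstant, then its terms lie in $R_I$.

A parameter-free formula $\phi(\bar x;\bar y)$ has \emph{finite rank along $I$} if the tuples $\bar b$ from $L_I$ give only finitely many sets
\[\phi(\bar b;R_I):=\{\bar c\in R_I^{|\bar y|}\mid\phi(\bar b;\bar c)\}.\]
Equivalently, $\phi$ defines a finite union of rectangles in $L_I^{|\bar x|}\times R_I^{|\bar y|}$. In particular, the condition is symmetric in the two sides.

\begin{proposition}\label{prop:rank}
Every formula $\phi(\bar x;\bar y)$ with $|\bar x|,|\bar y|\le k$ has finite rank along every indiscernible row $I$.
\end{proposition}

\begin{proof}
We may assume that $\bar x$ and $\bar y$ are nonempty. For a subtuple $Y_0$ of $I$ of length $2qk$, let $R(Y_0)$ be the set of elements over which $Y_0$ is not uniform. It is defined by a formula with parameters $Y_0$, and the formula does not depend on $Y_0$. By Corollary~\ref{cor:triv} we have $R(Y_0)\subseteq R_I$. Membership in $R_I$ is witnessed by $2q$ terms of $I$, so any $k$ elements of $R_I$ lie in a common set $R(Y_0)$.

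Let $\bar b,\bar b'$ be tuples from $L_I$ of length $|\bar x|$. By Corollary~\ref{cor:triv} with $m=4qk$ and $j\le2k$, all choices of $Y_0$ have the same type over $\bar b\bar b'$. So if $\phi(\bar b;\bar y)$ and $\phi(\bar b';\bar y)$ agree on one set $R(Y_0)$, then they agree on all of them, and hence on $R_I$. It therefore suffices to fix $Y_0$ and to show that there are finitely many sets $\phi(\bar b;R(Y_0))$ with $\bar b$ from $L_I$.

Extend $Y_0$ by $q(k+2q)$ terms of $I$ on each side, and call the result $Y$. Then $|Y|=192k+9216$. By Lemma~\ref{lem:recognise}, $Y$ is regular over each element of $L_I$. There are finitely many types of $k$-tuples over $Y$. So it is enough to show that, for each $\bar b=(b_1,b_2,\dots)$ from $L_I$, the definable set $X:=\phi(\bar b;R(Y_0))$ has a finite orbit under $\Gamma_Y$.

Suppose not. Choose the least $i\ge1$ such that $X$ has a finite orbit under $\Gamma_{Yb_1\dots b_i}$, and put $P:=Yb_1\dots b_{i-1}$. Let $E$ be the restriction of $E(X/Pb_i)$ to the tuples from $R(Y_0)$, defined by a formula $\epsilon(\bar y,\bar y';b_i)$ over $P$. The set $X$ is one of finitely many unions of $E$-classes and has an infinite orbit under $\Gamma_P$. Hence $E$ has an infinite orbit under $\Gamma_P$. So there is a row $J=(e_s)$, indiscernible over $P$, such that $e_s\equiv_Pb_i$ and the relations $\epsilon(\bar y,\bar y';e_s)$ are pairwise distinct.

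It follows that $(e_0,e_1)$ is not uniform over $P$ together with some $2k$ elements of $R(Y_0)$. Corollary~\ref{cor:triv} applies, because $|P|+2+200k+250\le393k+9468\le p$. It shows that $J$ is not $q$-uniform over $Pc$ for some $c\in R(Y_0)$. Let $Z$ be a subtuple of $J$ of length $2q$ that is not uniform over $Pc$. Since $c\in R(Y_0)$, by (R3) we can write $Y=Uuu'V$, where $u,u'$ are entries of $Y_0$ and $u\not\equiv_{UVc}u'$. Put $P_0:=UVb_1\dots b_{i-1}$.

\medskip
{\bf Claim.} The pair $((u,u'),Z)$ is regular over $P_0$.

\medskip
Choose a row $I'$ such that the sequence $UuI'u'V$ is indiscernible. By Fact~\ref{fact:ramsey} we may assume that $I'$ is indiscernible over $PJ$. Let $x$ be one of $b_1,\dots,b_{i-1}$ or a term of $J$. Then $Y$ is regular over $x$. By Lemma~\ref{lem:insert}, so is $UuQu'V$ for every subtuple $Q$ of $I'$ of length two.

Let $Z'$ be any subtuple of $J$ of length $2q$. Apply Proposition~\ref{prop:triv} to the $i-1+2q$ elements $b_1,\dots,b_{i-1},Z'$. This is possible because $|U|,|V|\ge q(k+2q)$ and $|Y|+2+k+5q\le p$. We obtain that $uQu'$ is regular over $P_0Z'$. Therefore
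\[QZ'\equiv_{P_0}uu'Z'\equiv_{P_0}uu'Z\]
for all $Q$ and $Z'$, and the claim follows from (R1).

\medskip
Now $(u,u')$ is not uniform over $P_0c$, and $Z$ is not uniform over $P_0uu'c=Pc$. By the claim, this contradicts narrowness.
\end{proof}

The next step is the composition argument of Feferman and Vaught~\cite{FV}. It is the only place where the bound on the arity is used.

\begin{corollary}\label{cor:rank}
Every formula has finite rank along every indiscernible row $I$.
\end{corollary}

\begin{proof}
We use induction on formulas, treating all ways of dividing the free variables into two parts at once. Atomic formulas are covered by Proposition~\ref{prop:rank}. Finite unions of rectangles are closed under adding dummy variables and under Boolean operations. A quantifier $\exists z$ splits into the cases $z\in L_I$ and $z\in R_I$, and in each case the projection of a rectangle is a rectangle.
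\end{proof}

\begin{corollary}\label{cor:allnarrow}
The theory $T$ is $p'$-narrow for every $p'$.
\end{corollary}

\begin{proof}
Otherwise take $P$, $I=(a_s)$, $(c_s)$, $\phi$, and $b_{ij}$ as in Lemma~\ref{lem:grid}. The set $P$ and all $c_s$ lie in $L_I$, and all $a_s$ lie in $R_I$. Apply Corollary~\ref{cor:rank} to $\phi$, with the parameters $P$ treated as variables. Placing $x$ on the side of $R_I$ gives a bound $N$ such that, for each $i$, at most $N$ of the elements $b_{ij}$ lie in $R_I$. Placing $x$ on the other side gives a bound $N'$ such that, for each $j$, at most $N'$ of the elements $b_{ij}$ lie in $L_I$. Hence $\ell^2\le(N+N')\ell$ for all $\ell$, which is absurd.
\end{proof}

So the results of Section~\ref{sect:regular} now hold for all finite parameter sets and for tuples of any length.

\section{Types over Finite Sets}\label{sect:types}

We still assume~\eqref{eq:hyp}. We first bound the number of terms of a row that are needed to define a binary relation.

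\begin{lemma}\label{lem:window}
Let $I=(a_s)$ be indiscernible over a finite set $P$, and let $m\ge115$. Suppose that a formula $\psi(x,x';Y)$ over $P$ defines the same relation $E\subseteq\MM^2$ for all subtuples $Y$ of $I$ of length $m+1$. Then $E$ is definable over $Pa_1\dots a_m$.
\end{lemma}

\begin{proof}
Let $g\in\Gamma_{Pa_1\dots a_m}$ and $b,b'\in\MM$. We show that $(b,b')\in E$ if and only if $(b,b')\in gE$.

For $j=1,\dots,5$ let $I_j$ be the restriction of $I$ to the open interval $(23j-\frac{45}{2},23j+\frac12)$, which contains $23$ integers. These five rows are mutually indiscernible over $P_1:=Pa_{116}\dots a_m$. By Corollary~\ref{cor:allnarrow}, at most one of them fails to be indiscernible over $P_1b$ and the other four. Add $b$ and this row to the parameters, and repeat the argument with $b'$.

We conclude that, for at least three values of $j$, the row $I_j$ is indiscernible over the set $P^j$ that consists of $Pbb'$ and those of $a_1,\dots,a_m$ whose indices lie outside the $j$-th interval. The same holds for the rows $gI_j$, so some $j$ works for both.

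Put $s:=23j+\frac14$. By Lemma~\ref{lem:slide} over $P^j$, the elements $a_s$ and $ga_s$ have the same type over $Pbb'a_1\dots a_m$. Let $Y$ be the subtuple of $I$ that consists of $a_1,\dots,a_m$ and $a_s$. Then $\psi(b,b';Y)$ and $\psi(b,b';gY)$ are equivalent, as required.
\end{proof}

The definable subsets of $\MM$ form a vector space over $\mathbb F_2$, in which $+$ is the symmetric difference. Let $\mathcal V(P)$ be the subspace of sets that have a finite orbit under $\Gamma_P$. It contains the sets definable over $P$. So if its dimension is finite, then this dimension bounds the number of $1$-types over $P$.

There are finitely many types in $349$ variables. Hence, over a set $W$ of at most $347$ elements, only finitely many equivalence relations on $\MM$ are definable. By Section~\ref{sect:defsets}, $\mathcal V(W)$ is finite. There are finitely many such sets $W$ up to automorphisms, so
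\[\lambda:=\max\{\dim\mathcal V(W)\mid |W|\le347\}\]
is finite.

\begin{lemma}\label{lem:step}
For every finite $P$ and every element $a$ we have $\dim\big(\mathcal V(Pa)/\mathcal V(P)\big)\le\lambda$.
\end{lemma}

\begin{proof}
Let $\mathcal U$ be a nonzero finite subspace of $\mathcal V(Pa)$ that meets $\mathcal V(P)$ trivially. We show that $\dim\mathcal U\le\lambda$.

Every nonzero $X\in\mathcal U$ has an infinite orbit under $\Gamma_P$. By Neumann's separation lemma (see~\cite{Cameron}), the set $\mathcal U\setminus\{0\}$ has infinitely many pairwise disjoint images under $\Gamma_P$. Regard definable sets as imaginary elements and apply Fact~\ref{fact:ramsey}. We obtain a sequence $(a_s,(X_s)_{X\in\mathcal U})_{s\in\QQ}$ of conjugates of $(a,(X)_{X\in\mathcal U})$ over $P$ that is indiscernible over $P$ and satisfies $X_s\ne X_{s'}$ for $X\ne0$ and $s\ne s'$. The map $X\mapsto X_0+X_1$ is then linear and injective.

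The row $I:=(a_s)$ is nonconstant, because $\mathcal U\subseteq\mathcal V(Pa)$. So its terms lie in $R_I$, while $P\subseteq L_I$. Let $W$ consist of $a_0$, $a_1$, and $115$ terms from each of the index intervals $(-\infty,0)$, $(0,1)$, and $(1,\infty)$. Then $|W|=347$. It suffices to show that $D:=X_0+X_1$ lies in $\mathcal V(W)$ for each $X\in\mathcal U$.

The relations $E_s:=E(X_s/Pa_s)$ are defined by a common formula $\epsilon(x,x';\bar e,a_s)$, where $\bar e$ enumerates $P$. By Corollary~\ref{cor:rank} they have finitely many restrictions to $L_I$. So there are finitely many sets $X_s\cap L_I$, and two of them are equal. Every shift of the sequence is induced by an automorphism, and this automorphism preserves $L_I$. Hence $X_0\cap L_I=X_1\cap L_I$, that is, $D\subseteq R_I$.

Every $g\in\Gamma_I$ preserves $L_I$ and $R_I$, and $gE_s$ is defined by $\epsilon(x,x';g\bar e,a_s)$. By Corollary~\ref{cor:rank} again, for fixed $s$ these relations have finitely many restrictions to $R_I$. So $X_s\cap R_I$ has a finite orbit under $\Gamma_I$. Since $D\subseteq R_I$, the same is true of $D$.

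Let $E:=E(D/I)$. An automorphism that induces a shift of the sequence fixing $0$ and $1$ fixes $D$ and normalises $\Gamma_I$, so it fixes $E$. Choose a definition of $E$ over $a_0$, $a_1$, and as few further terms of $I$ as possible. By the invariance just noted, these further terms can be moved freely within the three intervals, as long as their order is kept. Apply Lemma~\ref{lem:window} to one interval, with all other terms of the definition as parameters. By minimality, the definition uses at most $115$ terms from each interval. Hence $E$ is definable over $W$, and $D\in\mathcal V(W)$.
\end{proof}

\begin{theorem}\label{thm:types}
Let $T$ be a complete $k$-ary theory with infinite models. If $t(5p)<p^2$ for one $p\ge10^4k$, then there is a $\lambda$ such that $t(m)\le\lambda(m+1)$ for all $m$. In particular, $T$ has at most $\lambda^mm!$ types in $m$ variables and is $\omega$-categorical.
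\end{theorem}

\begin{proof}
We have $\dim\mathcal V(\emptyset)\le\lambda$, so Lemma~\ref{lem:step} gives $\dim\mathcal V(P)\le\lambda(|P|+1)$ for all finite $P$. The number of types in $m$ variables is at most $t(0)\cdots t(m-1)$. The last statement follows from the theorem of Ryll-Nardzewski.
\end{proof}

\section{Structures with Few Orbits at One Scale}\label{sect:final}

\subsection{From one scale to all scales}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
We may assume that $d\ge1$. Put $\delta:=2-d$ and $p:=\lfloor\delta n/20\rfloor$. If $C_d$ is large enough, then $p\ge10^4k$ and $p^2-n\ge n^{2-\delta/2}$. Let $T$ be the theory of $\fa$. It has at most $\oi_n(\fa)$ types of injective $n$-tuples, because finitely many distinct types are separated by formulas, and these formulas are satisfied in $\fa$.

Suppose that there are at least $p^2$ types over some set $P$ of size $5p$. Extend a fixed enumeration of $P$ by $n-5p$ elements outside $P$ that have pairwise distinct types over $P$. The number of types of injective $n$-tuples obtained in this way is at least
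\[(p^2-n)^{n-5p}\ge n^{(2-\delta/2)(1-\delta/4)n}>n^{dn},\]
a contradiction. So $t(5p)<p^2$, and Theorem~\ref{thm:types} applies.

In a countable $\omega$-categorical structure, types correspond to orbits. Hence $\oi_m(\fa)\le\lambda^mm!$. A grid would give $\ell^2$ types over $O(\ell)$ parameters, contrary to the linear bound on $t$. So $\fa$ is monadically NIP by Fact~\ref{fact:known}(2).
\end{proof}

\subsection{The two thresholds}

\begin{lemma}\label{lem:unstable}
There is an absolute constant $n_0$ with the following property. If the theory of a countable structure $\fa$ satisfies~\eqref{eq:hyp} and is unstable, then $\oi_n(\fa)\ge(n-1)!/2$ for all $n\ge n_0$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:types} the theory is $\omega$-categorical and NIP. By Fact~\ref{fact:known}(5) and Fact~\ref{fact:ramsey}, there is a nonconstant indiscernible row $I=(a_s)$ whose order is defined by a formula with a finite tuple $\bar e$ of parameters. Let $\Sigma_m$ be the group of all $\sigma\in\sym(m)$ with
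\[(a_{\sigma(1)},\dots,a_{\sigma(m)})\equiv_\emptyset(a_1,\dots,a_m).\]

We claim that $\Sigma_{q+1}\ne\sym(q+1)$. Otherwise $(a_s)_{s\ne0}$ is $q$-uniform over $a_0$. By Lemma~\ref{lem:recognise} and Corollary~\ref{cor:allnarrow}, it is then indiscernible over $a_0$. So moving any entry of $(a_1,\dots,a_m)$ to the front preserves the type, and $\Sigma_m=\sym(m)$ for all $m$. Hence conjugates of $\bar e$ define all $m!$ linear orders on $\{a_1,\dots,a_m\}$. But the number of their types over this set is at most $t(m+|\bar e|)^{|\bar e|}$, which is bounded by a polynomial in $m$. This proves the claim.

By indiscernibility, all patterns of length $q+1$ of an element of $\Sigma_n$ lie in $\Sigma_{q+1}$. The group $\sym(q+1)$ has finitely many subgroups, so Fact~\ref{fact:patterns} gives an absolute $n_0$ such that $|\Sigma_n|\le2n$ for $n\ge n_0$. The rearrangements of $(a_1,\dots,a_n)$ then realise $n!/|\Sigma_n|\ge(n-1)!/2$ types.
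\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Choose $C\ge\max(C_1,n_0)$ such that $B_n\le(n-1)!/2$ for all $n\ge C$. Both classes in the statement consist of $\omega$-categorical structures, so the inequalities are necessary by Fact~\ref{fact:known}(1) and (3).

Conversely, suppose that $\oi_n(\fa)<(n-1)!/2$ for some $n\ge Ck$. Theorem~\ref{thm:growth} applies with $d=1$. Its proof shows that the theory of $\fa$ is $\omega$-categorical, satisfies~\eqref{eq:hyp}, and does not code a grid. It is stable by Lemma~\ref{lem:unstable}. By Fact~\ref{fact:known}(2) and (3), $\fa$ is monadically stable, is hereditarily cellular, and has finitely many first-order reducts.

If $\oi_n(\fa)<B_n$, then the previous paragraph applies, and Fact~\ref{fact:known}(4) gives $\fa\in\kexpp$. By Fact~\ref{fact:known}(1), $\fa$ is a finite cover of a first-order reduct of a unary structure.
\end{proof}

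\begin{proof}[Proof of Corollary~\ref{cor:groups}]
Let $k$ be $\lfloor n/C\rfloor$ or $\lfloor n/C_d\rfloor$, respectively. Let $\fa$ be the structure whose relations are the orbits of $G$ on $k$-tuples. Then $\aut(\fa)$ is the $k$-closure of $G$, and $\oi_n(\fa)\le\oi_n(G)$. Apply Theorem~\ref{thm:class} or Theorem~\ref{thm:growth}.
\end{proof}

\section{Conclusion and Open Problems}

For structures of bounded arity, membership in $\kexpp$ is witnessed by a single term of the growth sequence, and the same holds for the class of hereditarily cellular structures. The thresholds in Theorem~\ref{thm:class} are exact. We have not determined the best ranges for $d$ and for $k$.

\begin{enumerate}
\item Let $d\ge2$. Is a $k$-ary structure $\omega$-categorical whenever $\oi_n\le n^{dn}$ for one $n$ that is large in terms of $d$ and $k$? Our proof does not extend to $d=2$: two generic equivalence relations have $\oi_n=B_n^2\le n^{2n}$ and code a grid.
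\item Can the condition $n\ge Ck$ in Theorem~\ref{thm:class} be replaced by $n\ge(1+o(1))k$?
\end{enumerate}

\begin{thebibliography}{BBW05}

\bibitem[AB01]{AB} M.~D. Atkinson and R.~Beals. Permutation involvement and groups. \emph{Quarterly Journal of Mathematics}, 52, 2001.

\bibitem[BB18]{BB} M.~Bodirsky and B.~Bodor. Structures with small orbit growth. arXiv:1810.05657, 2018. Published as: Permutation groups with small orbit growth, \emph{Journal of Group Theory}, 24, 2021.

\bibitem[BBH25]{BBH} B.~Bodor, S.~Braunfeld, and J.~E. Hanson. Labelled growth rates of $\omega$-categorical structures and applications in choiceless set theory. arXiv:2509.12656, 2025.

\bibitem[BBW05]{BBW} J.~Balogh, B.~Bollob\'as, and D.~Weinreich. A jump to the Bell number for hereditary graph properties. \emph{Journal of Combinatorial Theory, Series B}, 95, 2005.

\bibitem[BL21]{BL} S.~Braunfeld and M.~C. Laskowski. Characterizations of monadic NIP. \emph{Transactions of the American Mathematical Society, Series B}, 8, 2021. Corrected version: arXiv:2104.12989.

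\bibitem[Bod24]{Bodor} B.~Bodor. Classification of $\omega$-categorical monadically stable structures. \emph{Journal of Symbolic Logic}, 89, 2024.

\bibitem[Bod25]{Bodor2} B.~Bodor. Structures with not too fast unlabelled growth. arXiv:2507.16985, 2025.

\bibitem[Bra22]{Braunfeld} S.~Braunfeld. Monadic stability and growth rates of $\omega$-categorical structures. \emph{Proceedings of the London Mathematical Society}, 124, 2022.

\bibitem[BS85]{BS} J.~T. Baldwin and S.~Shelah. Second-order quantifiers and the complexity of theories. \emph{Notre Dame Journal of Formal Logic}, 26, 1985.

\bibitem[Cam90]{Cameron} P.~J. Cameron. \emph{Oligomorphic Permutation Groups}. Cambridge University Press, 1990.

\bibitem[CH03]{CH} G.~Cherlin and E.~Hrushovski. \emph{Finite Structures with Few Types}. Princeton University Press, 2003.

\bibitem[DM91]{DM} M.~Droste and H.~D. Macpherson. On $k$-homogeneous posets and graphs. \emph{Journal of Combinatorial Theory, Series A}, 56, 1991.

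\bibitem[Fra65]{Frasnay} C.~Frasnay. Quelques probl\`emes combinatoires concernant les ordres totaux et les relations monomorphes. \emph{Annales de l'Institut Fourier}, 15, 1965.

\bibitem[FV59]{FV} S.~Feferman and R.~L. Vaught. The first order properties of products of algebraic systems. \emph{Fundamenta Mathematicae}, 47, 1959.

\bibitem[Lac92]{Lachlan} A.~H. Lachlan. $\aleph_0$-categorical tree-decomposable structures. \emph{Journal of Symbolic Logic}, 57, 1992.

\bibitem[LT22]{LT} M.~C. Laskowski and C.~A. Terry. Jumps in speeds of hereditary properties in finite relational languages. \emph{Journal of Combinatorial Theory, Series B}, 154, 2022.

\bibitem[She86]{Shelah} S.~Shelah. Monadic logic: Hanf numbers. In \emph{Around Classification Theory of Models}, Lecture Notes in Mathematics 1182. Springer, 1986.

\bibitem[Sim21]{Simon} P.~Simon. Linear orders in NIP structures. \emph{Advances in Mathematics}, 393, 2021.

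\bibitem[ST10]{ST} Y.~Shalom and T.~Tao. A finitary version of Gromov's polynomial growth theorem. \emph{Geometric and Functional Analysis}, 20, 2010.

\bibitem[WD84]{WD} A.~J. Wilkie and L.~van den Dries. An effective bound for groups of linear growth. \emph{Archiv der Mathematik}, 42, 1984.

\end{thebibliography}

\end{document}
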